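\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Lie superautomorphisms]{Lie Superautomorphisms of Central Simple Superalgebras: an Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bahturin, Bre\v sar and \v Spenko proved that every Lie superautomorphism of a central simple associative superalgebra of dimension other than $2$ and $4$ has a standard form. A short self-contained proof is given. One argument covers all gradings, including the trivial one, in finite and infinite dimension, over every field of characteristic not $2$.
\end{abstract}

\maketitle

\section{Introduction}

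Herstein \cite{Her} asked how far the commutator of a simple ring determines its product. Lie isomorphisms of prime rings were described by Martindale \cite{Mart} in the presence of an idempotent, and by Bre\v sar \cite{Bre} without one. The method of the latter paper grew into the theory of functional identities \cite{FIbook,Survey}. For recent results on rings with three full orthogonal idempotents, see \cite{BKZ}.

The question for superalgebras was taken up by Bahturin and Bre\v sar \cite{BB}, for gradings coming from an idempotent, and by Wang \cite{W}, under a degree condition on odd elements. Bahturin, Bre\v sar and \v Spenko then answered it for central simple superalgebras: outside dimensions $2$ and $4$, a Lie superautomorphism differs by a scalar-valued map from a superautomorphism or from the negative of a superantiautomorphism (\cite[Theorem 6.1]{BBS}; see also \cite[Theorem 4.9]{Survey}). Their proof, the only one known to us, passes to the algebraic closure and distinguishes four kinds of grading. The trivial grading is referred to \cite{FIbook}, inner gradings to Martindale's computations, outer gradings to generalized functional identities with automorphisms \cite{GFI}, and the exchange grading to Herstein's theorem on Jordan homomorphisms. That route also gives results on prime superalgebras, which we do not consider here.

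Our aim is to prove the central simple theorem in full, without these tools and without extending the field. A Lie superautomorphism gives a second associative product with the same supercommutator, and we determine this product in three steps. The first finds commuting homogeneous elements $a,b$, with $a$ even, such that $ab$ is not a linear combination of $1,a,b$. The second uses them to express the new product through the old one. The third shows that the main coefficient in this expression has only two possible values. These correspond to the two standard forms.

The general plan is that of \cite{Bre} and \cite[Section 4]{BBS}, and our identity \eqref{eFI} is an operator form of the one used there. Eliminating unknown functions by substitutions $x\mapsto xa$ and then applying the Artin--Whaples theorem is also a standard device; see \cite{FIbook} and \cite[Example 2.3]{Survey}. The simplification comes from two further observations. First, the customary element of degree at least $3$ can be replaced by a pair $a,b$ in which $b$ may be odd, and such a pair exists in every case needed. Second, after a single elimination the remaining unknowns are found by setting variables equal to $1$, so no further functional identity has to be solved.

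\section{Preliminaries}

Throughout, $F$ is a field with $\mathrm{char}(F)\ne2$, and a \emph{superalgebra} is a unital associative $\mathbb Z_2$-graded $F$-algebra $A=A_0\oplus A_1$. We identify $F$ with $F1$. We write $\langle x_1,\dots,x_n\rangle$ for the linear span, and
$$x\equiv y\quad\text{for}\quad x-y\in F.$$
The degree of a homogeneous element $x$ is $|x|$. Formulas containing degrees are stated for homogeneous elements and extended by linearity. The \emph{supercommutator} is $[x,y]_s=xy-(-1)^{|x||y|}yx$.

Let $\varphi:B\to A$ be a degree-preserving linear bijection of superalgebras. It is a \emph{Lie superisomorphism} if it preserves supercommutators, a \emph{superisomorphism} if it preserves products, and a \emph{superantiisomorphism} if $\varphi(xy)=(-1)^{|x||y|}\varphi(y)\varphi(x)$. When $B=A$, ``iso'' is replaced by ``auto''.

From now on $A$ is \emph{central simple}: the even part of its center is $F$, and its only graded ideals are $0$ and $A$. A homogeneous element $c$ with $[A,c]_s=0$ then lies in $F$. This is clear if $c$ is even. If $c$ is odd, then $c^2=0$, so $Ac=cA$ is a graded ideal with zero square, and $c=0$.

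Define linear operators on $A$ by
$$L_xz=xz,\qquad R_xz=(-1)^{|x||z|}zx,\qquad D_x=L_x-R_x.$$
Thus $D_xz=[x,z]_s$, and
\begin{equation}\label{eLR}
L_xL_y=L_{xy},\quad R_yL_x=(-1)^{|x||y|}L_xR_y,\quad R_yR_x=(-1)^{|x||y|}R_{xy}.
\end{equation}
Let $M$ be the linear span of all operators $L_uR_v$. The following graded form of the Artin--Whaples theorem is well known. We include the usual proof.

\begin{lemma}\label{LAW}
The linear map $A\otimes_FA\to M$, $u\otimes v\mapsto L_uR_v$, is bijective.
\end{lemma}

\begin{proof}
Given linearly independent homogeneous $v_1,\dots,v_n$, call a tuple $(u_i)$ a \emph{relation} if $\sum L_{u_i}R_{v_i}=0$. Suppose that there is a nonzero relation, and choose the $v_i$ with $n$ minimal. Then every relation with $u_1=0$ is zero.

Separating the parts of an operator that preserve and reverse degrees, we see that every relation is a sum of relations satisfying $u_i\in A_{k+|v_i|}$, one for $k=0$ and one for $k=1$. Composing with $L_w$ on either side, we see that $(wu_i)$ and $((-1)^{|w||v_i|}u_iw)$ are relations whenever $(u_i)$ is. So the first entries of relations form a nonzero graded ideal, and there is a relation with $u_1=1$ and $u_i\in A_{|v_1|+|v_i|}$. For every homogeneous $w$, the tuple $([w,u_i]_s)$ is then a relation with first entry $0$, and hence is zero. Thus all $u_i$ lie in $F$. Evaluation at $1$ gives $\sum u_iv_i=0$, a contradiction.
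\end{proof}

Consequently, every linear functional $g$ on $A$ defines a linear map
$$\pi_g:M\to A,\qquad \pi_g(L_uR_v)=g(v)u.$$
It satisfies $\pi_g(L_xT)=x\pi_g(T)$ and $\pi_g(R_v)\in F$ for all $x,v\in A$ and $T\in M$.

\section{First step: a commuting pair}

The restriction on the dimension enters through the following fact. For the trivial grading it is classical, and the end of the proof is modelled on the familiar proof of Frobenius' theorem on real division algebras.

\begin{proposition}\label{Ppair}
If $\dim_FA\ne1,2,4$, then there are $a\in A_0$ and a homogeneous $b\in A$ such that
\begin{equation}\label{epair}
ab=ba\notin\langle1,a,b\rangle.
\end{equation}
\end{proposition}

\begin{proof}
Suppose that there is no such pair. In particular, $x^2\in\langle1,x\rangle$ for every $x\in A_0$.

Assume first that $A_0$ contains an idempotent $e\ne0,1$, and put $f=1-e$. For $x\in eA_0e$, multiplying $x^2=\alpha x+\beta$ by $f$ gives $\beta=0$. The same applies to $x\pm e$, so
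$$(\alpha\pm2)x+e=(x\pm e)^2\in F(x\pm e).$$
If $x\notin Fe$, this gives both $\alpha=-1$ and $\alpha=1$. Hence $eA_0e=Fe$, and likewise $fA_0f=Ff$.

Since $AfA=A$, the element $e$ is a sum of products $uv$, where $u\in eAf$ and $v\in fAe$ are homogeneous of equal degree. These products lie in $Fe$, so we can choose $u,v$ with $uv=e$. Then $vu\in Ff$ and $uvu=u$, so $vu=f$. If $x\in eA_1e$, the odd element $b=x+vxu$ commutes with $e$. Thus $x=eb\in\langle1,e,b\rangle$, and so $x\in Fb$. As $vxu\in fAf$, this forces $x=0$ or $vxu=0$; in the latter case $x=u(vxu)v=0$ as well. Therefore $eAe=Fe$. Using $f=vu$ we get $eAf=Fu$, $fAe=Fv$ and $fAf=Ff$, so $\dim_FA=4$.

Assume now that $0$ and $1$ are the only idempotents in $A_0$. A noninvertible $v\in A_0$ satisfies $v^2\in Fv$, and therefore $v^2=0$. Suppose that $v\ne0$. For $x\in A_0$, the elements $vx$ and $vx+v$ are noninvertible too, so
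$$vxv=(vx+v)^2-(vx)^2=0.$$
If $x,y\in A$ are homogeneous, one of $x$, $y$, $xvy$ is even. Hence $vAvAv=0$, which contradicts $AvA=A$. So $A_0$ is a division algebra.

If $A_0=F$, put $K=F$ and $N=A_1$. Otherwise, complete a square to find $a\in A_0\setminus F$ with $a^2\in F$. Let $K$ be the field $F+Fa$, and put $N=\{x\in A\mid ax=-xa\}$. For $b\notin K$ the sum $K+Kb$ is direct, so $ab\notin\langle1,a,b\rangle$. The centralizer of $a$, being graded, is therefore $K$. Thus $K$ and $N$ are the eigenspaces of conjugation by $a$.

In both cases $A=K\oplus N$, where $N$ is graded, $KN+NK\subseteq N$ and $N^2\subseteq K$. If $N^2=0$, then $N$ is a proper graded ideal, so $N=0$. If $uv\ne0$ for some $u,v\in N$, then $N=uvN\subseteq uK\subseteq N$, so $\dim_FN=\dim_FK$. Hence $\dim_FA$ is $1$, $2$ or $4$.
\end{proof}

\begin{example}
Let $A=Q(2)=M_2(F)\oplus M_2(F)\xi$, where $\xi$ is odd, commutes with $M_2(F)$, and $\xi^2=1$. By the Cayley--Hamilton theorem, no pair of even elements satisfies \eqref{epair}. The pair $a=e_{11}$, $b=\xi$ does. This is why we allow $b$ to be odd.
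\end{example}

\section{Second step: the difference of two products}\label{sdiff}

In this section and the next, $a$ and $b$ are fixed elements as in Proposition \ref{Ppair}. Note that $a\notin F$. We also fix a second unital associative product $*$ on the space $A$, with the same grading and the same supercommutator. Its identity element is even and supercommutes with $A$, so it is a nonzero scalar. Hence there is $\gamma\in F$ such that
\begin{equation}\label{eone}
x*1=\gamma x\quad\text{for all }x\in A.
\end{equation}

\begin{proposition}\label{Pform}
There are $\lambda\in F$ and a linear functional $\mu$ on $A$, vanishing on $A_1$, such that
\begin{equation}\label{eform}
x*y\equiv x\diamond y+\mu(x)y+\mu(y)x\quad\text{for all }x,y\in A,
\end{equation}
where $x\diamond y=(1+\lambda)xy+\lambda(-1)^{|x||y|}yx$.
\end{proposition}

\begin{proof}
We abbreviate the function $(-1)^{|x||y|}$ of $x$ and $y$ to $\eps$. Put
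$$P(x,y)=P_xy=x*y-xy.$$
The two supercommutators agree, so $P(x,y)=\eps P(y,x)$. Hence the analogues of $L_x$, $R_x$, $D_x$ for the product $*$ are $L_x+P_x$, $R_x+P_x$, $D_x$. By \eqref{eLR} we have $D_{xy}=D_xL_y+\eps D_yR_x$. Subtracting this from the same identity for $*$ gives
\begin{equation}\label{eFI}
L_{P(x,y)}-R_{P(x,y)}=L_xP_y+\eps L_yP_x-R_xP_y-\eps R_yP_x.
\end{equation}

We eliminate the last two terms. For a bilinear map $H:A\times A\to\mathrm{End}_F(A)$, set
\begin{align*}
(\Delta_1H)(x,y)&=H(xa,y)-R_aH(x,y),\\
(\Delta_2H)(x,y)&=H(x,yb)-(-1)^{|b|(|x|+|y|)}R_bH(x,y).
\end{align*}
These operations commute, since $a$ is even and $R_aR_b=R_bR_a=R_{ab}$. Replacing $y$ by $yb$ multiplies $\eps$ by $(-1)^{|b||x|}$, so \eqref{eLR} gives
\begin{align*}
\Delta_1(R_xP_y)&=0,&\Delta_2(\eps R_yP_x)&=0,\\
\Delta_1(L_xP_y)&=L_xD_aP_y,&\Delta_2(\eps L_yP_x)&=(-1)^{|b||x|}\eps L_yD_bP_x.
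\end{align*}
Let $W(x,y)$ be the result of applying $\Delta_1\Delta_2$ to \eqref{eFI}. From the right-hand side we obtain $W(x,y)=L_xS_y+\eps L_yT_x$, where
\begin{align*}
S_y&=D_aP_{yb}-(-1)^{|b||y|}R_bD_aP_y,\\
T_x&=(-1)^{|b||x|}(D_bP_{xa}-R_aD_bP_x).
\end{align*}
From the left-hand side we obtain
$$W(x,y)=L_{P(xa,yb)}-L_{P(x,yb)}R_a-L_{P(xa,y)}R_b+L_{P(x,y)}R_{ab}+R_w$$
for some $w\in A$ depending on $x$ and $y$. In particular, $W(x,y)\in M$. By \eqref{epair} there is a linear functional $g$ with $g(1)=g(a)=g(b)=0$ and $g(ab)=1$. Then $\pi_g(W(x,y))\equiv P(x,y)$.

Now put $U_x=\frac12(S_x+T_x)$, so that
\begin{equation}\label{eU}
L_xU_y+\eps L_yU_x=\tfrac12\bigl(W(x,y)+\eps W(y,x)\bigr)\in M.
\end{equation}
Taking $x=y=1$ shows that $U_1\in M$, and taking $y=1$ then shows that $U_x\in M$ for all $x$. We may thus define a linear map $p:A\to A$ by $p(x)=\pi_g(U_x)$. Applying $\pi_g$ to \eqref{eU} gives
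$$P(x,y)\equiv xp(y)+\eps yp(x).$$
Make the same two substitutions again, noting that $P(x,1)=(\gamma-1)x$ by \eqref{eone}. The first gives $p(1)\in F$. The second gives $p(x)=\lambda x+\mu(x)$, where $\lambda=\gamma-1-p(1)$ and $\mu$ is a linear functional. Therefore
$$P(x,y)\equiv\lambda(xy+\eps yx)+\mu(y)x+\eps\mu(x)y.$$
For odd $x$ and $y=a$, the even part of this congruence reads $0\equiv\mu(x)a$. So $\mu(A_1)=0$, and \eqref{eform} follows.
\end{proof}

\section{Third step: the coefficient $\lambda$}

One instance of the associative law now determines $\diamond$. No signs occur, because $a$ is even.

\begin{proposition}\label{Plambda}
In Proposition \ref{Pform}, either $\lambda=0$ or $\lambda=-1$.
\end{proposition}

\begin{proof}
Put $V=\langle1,a\rangle$ and $c=a*a$. By \eqref{eform},
$$c=a\diamond a+2\mu(a)a+\delta,\qquad a*z\equiv\bigl(a\diamond z+\mu(a)z\bigr)+\mu(z)a$$
for some $\delta\in F$ and all $z\in A$. Using \eqref{eform} and \eqref{eone} once more, we find
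\begin{align*}
c*z&\in(a\diamond a)\diamond z+2\mu(a)\,a\diamond z+\mu(z)c+\bigl((1+2\lambda)\delta+\mu(c)\bigr)z+V,\\
a*(a*z)&\in a\diamond(a\diamond z)+2\mu(a)\,a\diamond z+\mu(z)c+\mu(a)^2z+V.
\end{align*}
The left-hand sides are equal. The operator $z\mapsto(a\diamond a)\diamond z-a\diamond(a\diamond z)$ is
$$(1+2\lambda)\bigl((1+\lambda)L_a^2+\lambda R_a^2\bigr)-\bigl((1+\lambda)L_a+\lambda R_a\bigr)^2=\lambda(1+\lambda)D_a^2.$$
So there is $\kappa\in F$ such that
$$\lambda(1+\lambda)D_a^2z+\kappa z\in V\quad\text{for all }z\in A.$$
Taking $z=ab$, which commutes with $a$ and is not in $V$, we get $\kappa=0$.

Suppose that $\lambda(1+\lambda)\ne0$. Then $I=D_a^2(A)$ lies in $V$. Since $L_a$ and $L_b$ commute with $D_a$, we have $aI\subseteq I$ and $bI\subseteq I$. If $\alpha+\beta a\in I$, then $\alpha b+\beta ab\in V$, so $\beta=0$ by \eqref{epair}. Thus $aI\subseteq I\subseteq F$, which forces $I=0$. This means that
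$$L_{a^2}-2L_aR_a+R_{a^2}=0.$$
Apply $\pi_h$, where $h(1)=0$ and $h(a)=1$. We obtain $2a=h(a^2)\in F$, a contradiction.
\end{proof}

\section{Lie superautomorphisms of central simple superalgebras}

It remains to translate these results back into a statement about maps. The case $B=A$ of the following theorem is \cite[Theorem 6.1]{BBS}.

\begin{theorem}\label{Tmain}
Let $A$ be a central simple associative superalgebra over a field $F$ of characteristic not $2$, with $\dim_FA\ne2,4$. Let $B$ be any unital associative superalgebra over $F$, and let $\varphi:B\to A$ be a Lie superisomorphism. Then $\varphi=\theta+\tau$, where $\theta:B\to A$ is a superisomorphism or the negative of a superantiisomorphism, and $\tau:B\to F$ is a linear map vanishing on $B_1$ and on $[B,B]_s$.
\end{theorem}

\begin{proof}
If $\dim_FA=1$, then $A=B=F$ and we take $\theta=\mathrm{id}$. Otherwise Proposition \ref{Ppair} applies. The rule $\varphi(x)*\varphi(y)=\varphi(xy)$ defines a product on $A$ as in Section \ref{sdiff}, with identity element $\varphi(1)\in F\setminus\{0\}$. Take $\lambda$, $\mu$ and $\diamond$ from Proposition \ref{Pform}. By Proposition \ref{Plambda}, either $x\diamond y=xy$ for all $x,y$, or $x\diamond y=-(-1)^{|x||y|}yx$ for all $x,y$. In both cases $\diamond$ is associative, has the identity element $u=1+2\lambda=\pm1$, and has the same supercommutator as the original product.

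Define
$$\tau(x)=-\mu(\varphi(x))u,\qquad\theta=\varphi-\tau.$$
Then $\tau(B_1)=0$, so $\theta$ preserves degrees. By \eqref{eform},
$$\theta(xy)\equiv\varphi(x)*\varphi(y)\equiv\theta(x)\diamond\theta(y).$$
Write $\theta(xy)=\theta(x)\diamond\theta(y)+\omega(x,y)u$ with $\omega(x,y)\in F$. Expanding $\theta(xyz)$ in two ways gives $\omega(x,y)\theta(z)\equiv\omega(y,z)\theta(x)$. Hence
$$\omega(x,y)\varphi(z)\in\langle1,\varphi(x)\rangle\quad\text{for all }x,y,z\in B.$$
Since $\varphi$ is onto and $\dim_FA>2$, we conclude that $\omega=0$. So $\theta(xy)=\theta(x)\diamond\theta(y)$.

The scalar $\theta(1)$ is nonzero, since otherwise $\theta=0$ and $A=\tau(B)\subseteq F$. Thus $\theta$ maps $F$ bijectively onto $F$. It also induces the same bijection $B/F\to A/F$ as $\varphi$, so it is bijective. Therefore $\theta$ is a superisomorphism if $\lambda=0$, and $-\theta$ is a superantiisomorphism if $\lambda=-1$.

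Finally, $\varphi$ and $\theta$ both preserve supercommutators, and their values differ by scalars. Hence
$$\tau([x,y]_s)=[\varphi(x),\varphi(y)]_s-[\theta(x),\theta(y)]_s=0$$
for all $x,y\in B$.
\end{proof}

\begin{remark}
Neither exclusion can be removed. Nonstandard Lie superautomorphisms of $M(1\,|\,1)$ and $Q(1)$, of dimensions $4$ and $2$, are constructed in \cite[Examples 3.5 and 5.2]{BBS}.
\end{remark}

\end{document}
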